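# De Finetti's Theorem for Total Elements at Higher Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crubillé proved that, for a countable set $X$, the total elements of the probabilistic coherence space $!X$ are the mixtures of promotions of probability distributions on $X$. We extend this result from countable ground types to all integrable cones. For any cone $A$ and any set $T$ of elements declared total, an element of $!A$ is total exactly when a probability measure on $T$, necessarily unique, represents it on the observables that totality constrains. We deduce that the total elements of $!A$ are exactly the mixtures of total promotions in three cases: $A$ is any formula of linear logic over countable ground types without additive units, $A$ is a standard Borel space, or $A$ is a space of kernels from a standard Borel space to a countable set. At higher types exchangeability is not enough, and the additional ingredient is a sequential statistical test.

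---

In probabilistic models of linear logic, an element of $!A$ is a resource that can be called many times. The simplest ones are the *promotions* $x^!$, which answer each call with a fresh copy of $x$. The others exist only because $!A$ is defined by a closure operation or a universal property, and it is not clear what they compute.

De Finetti's theorem suggests an answer for the *total* elements, those that never cause divergence: such a resource should choose a total $x$ at random, once, and then behave as $x^!$. Crubillé [4] proved this when $A$ is a countable ground type. Here we study the question for an arbitrary $A$.

## 1 Exchangeability and Totality

### 1.1 De Finetti theorems in semantics

Jacobs and Staton [12] express De Finetti's theorem as a limit of a *draw-and-delete chain* of stochastic kernels, and Fritz, Gonda and Perrone [8] prove a version in Markov categories. There are also versions for quasi-Borel spaces [10] and for finite-dimensional test spaces [1].

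The closest work is [4], which transports the draw-and-delete limit to the integrable cones of Ehrhard and Geoffroy [7]. Its final theorem states that, for countable $X$, the cone of total elements of $!X$ is isomorphic to the cone of finite measures on $\mathcal GX$, the space of probability distributions on $X$. Relating $\mathcal GX$ to $!X$ for uncountable $X$ is left there as future work. Geoffroy, Tasson and Walch [9] have since proved that the analytic exponential of integrable cones is free, and that it extends the exponential of probabilistic coherence spaces. We know of no description of the total elements beyond countable ground types.

### 1.2 Totality and sequential tests

The proof in [4] shows that a total element satisfies the equations of the draw-and-delete chain. At higher types these equations do not characterise totality (Example 12). We therefore also use programs that make an unbounded number of calls.

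The programs we need are the *tests of power one* introduced by Robbins and his collaborators [15]. Such a test stops almost surely when a hypothesis is false, and rarely when it is true. Ram and Ramdas [14] construct them for every weakly compact hypothesis. We prove a simple variant and read it as a power series, as is done for Bernoulli factories [13]. A test for a compact set of non-total elements terminates on every total element, and this forces the De Finetti measure to avoid that set.

### 1.3 Contributions of this paper

1. We characterise the total elements of $!A$ for **every** integrable cone $A$ and **every** set $T$ of total elements (Theorem 3).
2. We make this explicit for every probabilistic coherence space with totality (Theorem 10). For every formula $A$ of linear logic without additive units, the cone of total elements of $!A$ is isomorphic to the cone of finite measures on $T$ (Corollary 11). The theorem of [4] is the case of a ground type.
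3. We obtain the same isomorphism for all standard Borel spaces, and for the types built from them by $\otimes$, $\&$, $!$ and functions of a discrete argument (Corollary 14).
4. For kernels from a standard Borel space to a countable set, the total elements of $!A$ are the mixtures along jointly measurable families of Markov kernels (Theorem 16).

Theorem 3 represents an element only on certain observables, and it does not say that every measure represents an element. Neither limitation can be removed in general (Example 7 and Proposition 17).

## 2 Integrable Cones with Totality

### 2.1 Integrable cones

We work in the category $\mathbf{ICones}$ of [7], with standard Borel spaces as arities. We write $\mathcal BC$ for the unit ball of a cone $C$. A *linear map* is an element of $C\multimap D$: it is bounded and $\omega$-continuous, and preserves measurable paths and their integrals. Morphisms are the linear maps of norm at most $1$. A *functional* is a linear map to $1=\mathbb R_{\ge0}$. We use the following facts from [7].

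- **(C1)** Functionals separate points, and $\|x\|=\sup\{m(x): m\text{ a functional},\ \|m\|\le1\}$.
- **(C2)** A countable family of linear maps whose finite partial sums are bounded in norm has a sum, computed pointwise. The tensor product classifies multilinear maps.
- **(C3)** For any measurable space $Z$, the finite measures on $Z$ form an integrable cone $\mathrm{FMeas}(Z)$. Its paths are the bounded kernels, and a bounded kernel $k$ induces a linear map $k_*$. For standard Borel $W,W'$, the linear maps $\mathrm{FMeas}(W)\to C$ correspond by integration to the paths $W\to C$, and $\mathrm{FMeas}(W)\otimes\mathrm{FMeas}(W')\cong\mathrm{FMeas}(W\times W')$.
- **(C4)** A probabilistic coherence space (PCS) $A$ [5], with web $|A|$, defines an integrable cone with unit ball $\mathrm P(A)$. Its functionals of norm at most $1$ are the scalar products with elements of $\mathrm P(A)^\perp$.

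### 2.2 Exponentials

A bounded map $\mathcal BA\to C$ is *analytic* if it has the form $x\mapsto\sum_n h_n(x,\dots,x)$ with $h_n$ an $n$-linear map. The analytic exponential $!A$ of [7] comes with an analytic map $x\mapsto x^!$. Composition with this map is a norm-preserving bijection from $!A\multimap C$ to the analytic maps $\mathcal BA\to C$ with the supremum norm.

For a PCS $A$ we also have the exponential of [5]. Its web is the set of finite multisets over $|A|$, promotion is given by $x^!_{[a_1,\dots,a_n]}=x_{a_1}\cdots x_{a_n}$, and $\mathrm P(!A)=\{x^!:x\in\mathrm P(A)\}^{\perp\perp}$. The two exponentials agree [9], but we do not need this.

An *observable* is a functional $f$ on $!A$. We write $\langle u,f\rangle$ for its value at $u$, and $f(x)$ for $\langle x^!,f\rangle$. Observables are thus bounded analytic functions, or, for a PCS, bounded power series with non-negative coefficients. Sections 3 and 4.1 use only the following two properties, which also hold for the stable exponential of [7].

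- **(E1)** An observable is determined by the function $x\mapsto f(x)$, and $\|f\|=\sup_{x\in\mathcal BA}f(x)$.
- **(E2)** The constant $1$ is an observable, and so is the product of two observables.

By (E1) and (C2), a series of observables that is bounded on $\mathcal BA$ defines an observable, and
$$\Big\langle u,\sum_k f_k\Big\rangle=\sum_k\langle u,f_k\rangle. \tag{1}$$

### 2.3 Totality

We use the strict orthogonality of [6,4], stated for arbitrary cones.

**Definition 1.** For $U\subseteq\mathcal BC$, let $U^\circ$ be the set of functionals of norm at most $1$ that equal $1$ on $U$. We call them *cototal*. Let $U^{\circ\circ}$ be the set of $x\in\mathcal BC$ on which every cototal functional equals $1$.

Given $T\subseteq\mathcal BA$, put $T^!=\{x^!:x\in T\}$. The *total elements of* $!A$ are those of $T(!A)=(T^!)^{\circ\circ}$. A *PCS with totality* (PCST) is a PCS with a set $T=T^{\circ\circ}$.

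An observable is thus cototal when it is at most $1$ on $\mathcal BA$ and equal to $1$ on $T$. Cototal observables are closed under products and convex combinations.

**Definition 2.** A functional $g$ on $C$ is *visible* for $U$ if $g+g'=c\,y$ for some functional $g'$, some $y\in U^\circ$ and some $c>0$. Equivalently, $g\le c\,y$ on all of $C$, since the difference is then a functional. We write $\Sigma_T$ for the $\sigma$-algebra on $T$ generated by the observables that are visible for $T^!$.

A visible observable is, up to a factor, the probability of one outcome of an experiment that terminates on all total inputs. Visible observables include the constants and are closed under sums and products.

## 3 A De Finetti Theorem for Total Elements

**Theorem 3.** *Let $A$ be an integrable cone, $T$ any subset of $\mathcal BA$, and $u\in\mathcal B(!A)$. Then $u$ is total if and only if there is a probability measure $\mu$ on $(T,\Sigma_T)$ such that*
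$$\langle u,g\rangle=\int_T g(x)\,\mu(dx)\qquad\text{for every visible observable } g. \tag{2}$$
*This measure is unique.*

We first build a measure on a cube, and then show that it lives on the image of $T$.

### 3.1 Total elements as exchangeable coins

A *coin* is a pair $i=(g_i,g_i')$ of observables such that $g_i+g_i'$ is cototal. On input $x$ it shows heads with probability $g_i(x)$, tails with probability $g_i'(x)$, and otherwise diverges. Let $I$ be the set of all coins. It is infinite, since it contains the constant coins.

We need Hausdorff's moment theorem in several variables [11]. Suppose that non-negative numbers $m(a,b)$, for $a,b\in\mathbb N^d$, satisfy $m(0,0)=1$ and
$$m(a,b)=m(a+1_j,b)+m(a,b+1_j)$$
for each unit vector $1_j$. Then there is a unique Borel probability measure $\nu$ on $[0,1]^d$ with $m(a,b)=\int\prod_j p_j^{a_j}(1-p_j)^{b_j}\,\nu(dp)$.

**Lemma 4.** *Let $u$ be total. There is a probability measure $\nu$ on the product $\sigma$-algebra of $[0,1]^I$ such that, for every polynomial $P$ with non-negative coefficients in variables $(p_i,q_i)_{i\in I}$,*
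$$\langle u,P(g,g')\rangle=\int P(p,1-p)\,\nu(dp).$$

*Proof.* We adapt the comparison of two total tests used in [4]. Let $h$ be a monomial in the $g_i$ and $g_i'$. Expanding the corresponding product of the sums $g_i+g_i'$ gives an observable $h'$ such that $h+h'$ is cototal.

For any coin $j$, the observable $h\,(g_j+g_j')+h'$ is at most $1$ on $\mathcal BA$ and equals $1$ on $T$, so it is also cototal. Both observables take the value $1$ at $u$. Hence
$$\langle u,h\rangle=\langle u,hg_j\rangle+\langle u,hg_j'\rangle .$$
Moreover $\langle u,1\rangle=1$. Hausdorff's theorem now gives a measure for each finite set of coins. These measures are consistent by uniqueness, and Kolmogorov's extension theorem gives $\nu$. ∎

### 3.2 A test of power one as a power series

**Lemma 5.** *Let $K$ be a non-empty compact subset of $\prod_{i\ge1}[0,1]$. There are polynomials $\Phi_k(p,q)$, $k\ge1$, with non-negative coefficients, whose sum $\Phi$ satisfies:*

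1. *$\Phi(p,q)\le1$ whenever $p_i,q_i\ge0$ and $p_i+q_i\le1$ for all $i$;*
2. *$\Phi(p,1-p)\le 1/4$ for $p\in K$;*
3. *$\Phi(p,1-p)=1$ for $p\notin K$.*

*Proof.* Let $K_k$ be the projection of $K$ on the first $k$ coordinates, and put $n_k=2^kk^3$. In round $k$ we toss each of the first $k$ coins $n_k$ times. We stop if the vector of frequencies of heads is at distance more than $1/k$ from $K_k$ in the supremum norm. Formally, let
$$S_k(p,q)=\sum_{\substack{j\in\{0,\dots,n_k\}^k\\ \operatorname{dist}(j/n_k,\,K_k)>1/k}}\ \prod_{i\le k}\binom{n_k}{j_i}p_i^{j_i}q_i^{n_k-j_i},$$
and let $C_k$ be the sum over the remaining $j$. Put $\Phi_k=C_1\cdots C_{k-1}S_k$. Since $S_k+C_k=\prod_{i\le k}(p_i+q_i)^{n_k}$, induction gives
$$\Phi_1+\dots+\Phi_n+C_1\cdots C_n\le1, \tag{3}$$
with equality when $q=1-p$. This proves (1) of the statement.

Now let $q=1-p$. By Chebyshev's inequality, the probability that some frequency in round $k$ differs from its mean by more than $1/k$ is at most $k^3/(4n_k)=2^{-k-2}$. If $p\in K$, this gives $S_k\le2^{-k-2}$, and so $\Phi\le1/4$.

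If $p\notin K$, then, as $K$ is closed, there are $k_0$ and $\varepsilon>0$ such that every point of $K$ differs from $p$ by at least $\varepsilon$ in one of the first $k_0$ coordinates. For $k\ge k_0$ with $2/k<\varepsilon$ we get $C_k\le2^{-k-2}$. Thus $C_1\cdots C_n\to0$, and equality in (3) gives $\Phi=1$. ∎

### 3.3 Proof of Theorem 3

Cototal observables are visible and equal $1$ on $T$, so (2) implies that $u$ is total. The visible observables are bounded, closed under products, and generate $\Sigma_T$. Uniqueness therefore follows from the functional monotone class theorem.

Conversely, let $u$ be total, and let $\nu$ be given by Lemma 4. Define $G:T\to[0,1]^I$ by $G(x)=(g_i(x))_{i\in I}$. Every visible observable is a multiple of some $g_i$, so $\Sigma_T$ is the inverse image under $G$ of the product $\sigma$-algebra.

We claim that *every measurable $N\subseteq[0,1]^I$ disjoint from $G(T)$ is $\nu$-null.* Such an $N$ is the inverse image of a Borel set $N_J\subseteq[0,1]^J$, for some countably infinite $J\subseteq I$. Let $\nu_J$ be the marginal of $\nu$ on $[0,1]^J$. If $\nu(N)>0$, inner regularity gives a compact $K\subseteq N_J$ with $\nu_J(K)>0$. Take $\Phi$ from Lemma 5, and put
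$$f=\sum_k\Phi_k\big((g_i)_{i\in J},(g_i')_{i\in J}\big).$$

By the first item of that lemma, $f$ is an observable bounded by $1$. For $x\in T$ we have $g_i'(x)=1-g_i(x)$ and $(g_i(x))_{i\in J}\notin K$, so $f(x)=1$. Hence $f$ is cototal. But equation (1) and Lemma 4 give
$$1=\langle u,f\rangle=\int\Phi(p,1-p)\,\nu_J(dp)\le1-\tfrac34\,\nu_J(K)<1.$$
This contradiction proves the claim.

By the claim, $\mu(G^{-1}E)=\nu(E)$ is well defined, and it is a probability measure on $\Sigma_T$. Finally $\int g_i\,d\mu=\int p_i\,d\nu=\langle u,g_i\rangle$ for every coin $i$, which gives (2). ∎

We write $u=\int_Tx^!\,\mu(dx)$ when every observable is $\Sigma_T$-measurable and (2) holds for all of them. By (C1), this determines $u$.

**Corollary 6.** *If every observable is a countable sum of visible ones, then every total element of $!A$ equals $\int_Tx^!\,\mu(dx)$ for a unique probability measure $\mu$.*

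*Proof.* Combine Theorem 3, equation (1) and monotone convergence. ∎

**Example 7.** In general, (2) cannot be extended to all observables. Take the PCST $A=1$ with $T=[0,1]$. The only cototal observable is the constant $1$. Hence $u=(1,0,1,0,0,\dots)$, which lies below $1^!$, is total. It is not a mixture of promotions, because its first moment vanishes and its second does not.

## 4 The Cone of Total Elements

Following [4], let $\widehat{!A}$ consist of $0$ and the positive multiples of total elements, with the structure inherited from $!A$.

### 4.1 Frames

**Definition 8.** A *frame* for $(C,U)$ is a countable family of linear maps
$$C\xrightarrow{\ \alpha_i\ }\mathrm{FMeas}(W_i)\xrightarrow{\ \beta_i\ }C,$$
with each $W_i$ standard Borel, such that $x=\sum_i\beta_i\alpha_ix$ for all $x$, and each functional $x\mapsto\|\alpha_ix\|$ is visible for $U$.

**Theorem 9.** *If $(!A,T^!)$ has a frame, then $\iota:\mu\mapsto\int_Tx^!\,\mu(dx)$ is an isomorphism $\mathrm{FMeas}(T,\Sigma_T)\cong\widehat{!A}$ of integrable cones. It maps the probability measures onto the total elements.*

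*Proof.* Every observable $f$ is the sum of the functionals $f\beta_i\alpha_i$. These are visible, since $f\beta_i\alpha_i(u)\le\|f\beta_i\|\,\|\alpha_iu\|$. So every observable is $\Sigma_T$-measurable, and Corollary 6 applies.

We next construct $\iota$. For Borel $E\subseteq W_i$, the map $u\mapsto\alpha_i(u)(E)$ is an observable. Hence $k_i(x)=\alpha_i(x^!)$ is a bounded kernel from $T$ to $W_i$. Put $\iota_i=\beta_i\circ(k_i)_*$. By (C3), $f\beta_i$ is integration against a bounded Borel function, so
$$\langle\iota_i\mu,f\rangle=\int_T\langle\beta_i\alpha_ix^!,f\rangle\,\mu(dx).$$
Any finite sum of these numbers is at most $\|f\|\,\mu(T)$. By (C1) and (C2), $\iota=\sum_i\iota_i$ is a morphism, and $\langle\iota\mu,f\rangle=\int f\,d\mu$ for every $f$. Taking $f=1$ shows that $\iota$ preserves norms. By Theorem 3 and Corollary 6, it is a bijection onto $\widehat{!A}$ under which probability measures correspond to total elements.

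Suppose finally that $r\mapsto\iota(\mu_r)$ is a path. Then $r\mapsto\int f\,d\mu_r$ is measurable for every observable $f$. By the monotone class theorem, $r\mapsto\mu_r$ is a bounded kernel, hence a path. Thus $\iota$ identifies the operations, norms and paths of $\mathrm{FMeas}(T)$ with those of $\widehat{!A}$. Since it also preserves suprema and integrals, $\widehat{!A}$ is an integrable cone and $\iota$ is an isomorphism. ∎

### 4.2 Probabilistic coherence spaces

For a PCS, $\mathrm P(A)$ is compact and metrisable in the product topology. We equip its subsets with the trace of the Borel $\sigma$-algebra. A probability measure on $T$ is then the same as a Borel probability measure on $\mathrm P(A)$ that gives $T$ outer measure $1$. The set $T$ need not be Borel.

**Theorem 10.** *Let $(A,T)$ be any PCST. Let $S\subseteq|A|$ be the union of the supports of the elements of $T^\circ$, and let $T_S$ be the set of elements of $T$ supported in $S$. For $u\in\mathrm P(!A)$, the following are equivalent:*

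- *(a) $u$ is total;*
- *(b) there is a probability measure $\mu$ on $T_S$ with $u_m=\int x^!_m\,\mu(dx)$ for all multisets $m$ over $S$;*
- *(c) $u\ge\int x^!\,\mu(dx)$, coordinatewise, for some probability measure $\mu$ on $T$.*

*The measure in (b) is unique. If $S=|A|$, then $\widehat{!A}\cong\mathrm{FMeas}(T)$.*

*Proof.* For $a\in S$, choose $y\in T^\circ$ with $y_a>0$. The observable $x\mapsto y_ax_a$ is a term of the cototal observable $x\mapsto\sum_by_bx_b$. Hence all monomials in the coordinates of $S$ are visible.

Assume (a), and take the measure given by Theorem 3. Setting the coordinates outside $S$ to zero does not change the value of any $y\in T^\circ$. Since $T=T^{\circ\circ}$, this operation is a measurable map $(T,\Sigma_T)\to T_S$. The image measure satisfies (b). It is unique because the monomials are bounded, closed under products, and generate the $\sigma$-algebra.

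If (b) holds, then $\int x^!\,d\mu$ agrees with $u$ on the multisets over $S$ and vanishes on the others, which gives (c). If (c) holds and $f$ is cototal, then $1\ge\langle u,f\rangle\ge\int f\,d\mu=1$, which gives (a).

If $S=|A|$, then $\Sigma_T$ is the trace $\sigma$-algebra. The coordinates and basis vectors of $!A$ form a frame in which each $W_i$ is a point, so Theorem 9 applies. ∎

Recall from [6] the totality of the other connectives:
$$T(A^\perp)=T(A)^\circ,\qquad T(A\,\&\,B)=T(A)\times T(B),$$
$$T(A\otimes B)=\{x\otimes x':x\in T(A),\ x'\in T(B)\}^{\circ\circ}.$$
At a ground type, the total elements are the probability distributions. Call a PCST *full* if $T$ and $T^\circ$ each contain a vector whose coordinates are all positive.

**Corollary 11.** *Let $A$ be built from non-empty countable ground types, including $1$, by negation, $\otimes$, $\&$ and $!$, and hence also by $\multimap$ and $\oplus$. Then $\widehat{!A}\cong\mathrm{FMeas}(T(A))$. In particular, the total elements of $!A$ are exactly the mixtures of promotions of total elements.*

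*Proof.* By Theorem 10, it suffices to show that $A$ is full. Ground types are full, and fullness is preserved by negation. Given positive total vectors $x,x'$ and positive cototal vectors $y,y'$, use:

- $x\otimes x'$ and $y\otimes y'$ for $\otimes$;
- $(x,x')$ and $(y/2,y'/2)$ for $\&$;
- $x^!$ and the observable $z\mapsto\sum_{n\ge0}2^{-n-1}y(z)^n$ for $!$. ∎

**Example 12 (exchangeability is not enough).** Let $A={!\mathbf{Bool}}\multimap1$. Its elements are the power series $x(p,q)$ with non-negative coefficients that are bounded by $1$ on $p+q\le1$. Such an $x$ is total when $x(p,1-p)=1$ for all $p$. By [4], the cototal functionals are the maps $y(x)=\int x(p,1-p)\,\rho(dp)$, with $\rho$ a probability measure on $[0,1]$.

For $r\in[0,1]$, apply Lemma 5 to $K=\{(r,r,\dots)\}$, and substitute $p$ for each $p_i$ and $q$ for each $q_i$. This gives $x_r\in\mathrm P(A)$ such that $x_r(p,1-p)=1$ exactly when $p\ne r$. The map $r\mapsto x_r$ is injective, and it is Borel by the formula for $S_k$. Put $u=\int_0^1x_r^!\,dr$.

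A measure $\rho$ has only countably many atoms, so each cototal $y$ satisfies $y(x_r)=1$ for almost every $r$. Hence $\langle u,fy\rangle=\langle u,f\rangle$ for every observable $f$. So $u$ satisfies the draw-and-delete equations, whichever cototal functional is used to delete.

Yet $u$ is not total. Its coordinates are the moments of the law of $x_r$, and they determine that law. This law is carried by $\{x_r:r\in[0,1]\}$, which is Borel by the Lusin–Souslin theorem and is disjoint from $T$. So condition (b) of Theorem 10 fails.

### 4.3 Continuous data types

From now on, $!$ is the analytic exponential. We interpret a standard Borel space $X$ as $\mathrm{FMeas}(X)$, with the probability measures as total elements. Totality for $\otimes$ and $\&$ is defined as above. An element of $\mathcal B(D\multimap A)$ is total when it preserves total elements.

**Proposition 13.** *Standard Borel spaces and full PCSTs have frames. If $A$ and $A'$ have frames and $D$ is a full PCST, then $A\otimes A'$, $A\,\&\,A'$, $D\multimap A$ and $!A$ have frames. If $(A,T)$ has a frame, then $\Sigma_T$ is generated by the functionals on $A$.*

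The frame of $!A$ comes from the Taylor expansion of promotion. The proof is in Appendix A.

**Corollary 14.** *Let $X$ range over standard Borel spaces and $D$ over full PCSTs. For every type*
$$\sigma::=X\mid D\mid\sigma\otimes\sigma\mid\sigma\,\&\,\sigma\mid D\multimap\sigma\mid{!\sigma}$$
*we have $\widehat{!\sigma}\cong\mathrm{FMeas}(T(\sigma))$. In particular, $\widehat{!X}\cong\mathrm{FMeas}(\mathcal GX)$, and $T(!^nX)\cong\mathcal G^{n+1}X$ as measurable spaces.*

*Proof.* The first claim follows from Theorem 9 and Proposition 13. By the last part of that proposition, $T(X)=\mathcal GX$ as a measurable space. For the same reason, the $\sigma$-algebra of $T(!\sigma)$ corresponds under $\iota$ to the one generated by the maps $\mu\mapsto\int f\,d\mu$, with $f$ an observable. By the monotone class theorem, this is the $\sigma$-algebra of $\mathcal G(T(\sigma))$. We conclude by induction on $n$. ∎

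## 5 Functions of a Continuous Argument

Let $X$ be a non-empty standard Borel space and $Y$ a non-empty countable set. Put $W=X\times Y$ and $A=\mathrm{FMeas}(X)\multimap\mathrm{FMeas}(Y)$. By (C3), the elements of $A$ are the Borel functions $x:W\to\mathbb R_{\ge0}$ with $\|x\|=\sup_t\sum_yx(t,y)<\infty$. Its paths are the bounded, jointly Borel families. The set $T$ consists of the Markov kernels.

### 5.1 Moments

For a finite measure $\lambda$ on $W^n$, put
$$f_\lambda(x)=\int x(w_1)\cdots x(w_n)\,\lambda(dw).$$

**Lemma 15.**

1. *Each $f_\lambda$ is a visible observable, and every observable is a countable sum of such functions.*
2. *For each $u\in{!A}$ there are bounded Borel functions $u_n$ on $W^n$ with $\langle u,f_\lambda\rangle=\int u_n\,d\lambda$ for all $\lambda$.*

*Proof.* The map sending $x$ to the function $w\mapsto x(w_1)\cdots x(w_n)$ is a homogeneous polynomial from $A$ to the cone $\mathrm{FMeas}(W^n)\multimap1$ of bounded non-negative Borel functions. So it factors through a linear map $u\mapsto u_n$ on $!A$. Integrating against $\lambda$ shows that $f_\lambda$ is an observable and proves the second item.

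Replace each factor $x(t_j,y_j)$ in $f_\lambda$ by $\sum_yx(t_j,y)$. This adds an observable to $f_\lambda$, and the result is $\lambda(W^n)$ times a cototal observable. So $f_\lambda$ is visible.

It remains to decompose a scalar $n$-linear map $h$ on $A$. For $\vec y\in Y^n$, the function
$$(E_1,\dots,E_n)\mapsto h(1_{E_1\times\{y_1\}},\dots,1_{E_n\times\{y_n\}})$$
is a finite non-negative measure in each variable. On a standard Borel space, such a function extends uniquely to a measure on the product. For $n=2$ this is [2, Theorem 2.1.10], and the general case follows by induction, using uniqueness. View this extension as a measure $\lambda_{\vec y}$ on the slice of $W^n$ given by $\vec y$. Monotone approximation by simple functions gives $h(x,\dots,x)=\sum_{\vec y}f_{\lambda_{\vec y}}(x)$. ∎

### 5.2 Total elements are random Markov kernels

We use the following dichotomy, associated with Friedman, Harrington and Kechris; a proof is in [16]. *A Borel pseudometric on a Polish space is either separable, or there are $\varepsilon>0$ and a non-empty perfect set whose distinct points are at distance at least $\varepsilon$.*

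**Theorem 16.** *The total elements of $!A$ are exactly the integrals $\int_0^1\gamma(r)^!\,dr$, where $\gamma:[0,1]\to T$ is a path.*

*Proof.* Every cototal observable equals $1$ on such an integral, so the integral is total.

Conversely, let $u$ be total. By Lemma 15 and Corollary 6, $u=\int_Tx^!\,\mu(dx)$ for a probability measure $\mu$. Consider the random variables $\xi_w(x)=x(w)$ on $(T,\mu)$. Taking for $\lambda$ a Dirac measure gives
$$\mathbb E[\xi_{w_1}\cdots\xi_{w_n}]=u_n(w_1,\dots,w_n).$$
Hence $d(w,w')=\|\xi_w-\xi_{w'}\|_{L^2(\mu)}$ is a Borel pseudometric on $W$.

*Step 1: $d$ is separable.* Otherwise, the dichotomy gives $\varepsilon>0$ and a Borel map $\kappa:2^{\mathbb N}\to W$ with $d(\kappa a,\kappa b)\ge\varepsilon$ for $a\neq b$. Let $a,b$ be uniformly random sequences that share their first $k$ bits and are otherwise independent. Let $\lambda_k$ be the law of $(\kappa a,\kappa b)$, and put
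$$Q_k(x)=\int(x(w)-x(w'))^2\,\lambda_k(dw,dw').$$
Expanding the square writes $Q_k$ as a linear combination of three observables $f_\lambda$. Lemma 15 then gives
$$\int Q_k\,d\mu=\int d(w,w')^2\,\lambda_k(dw,dw')\ge\varepsilon^2.$$

On the other hand, for $x\in T$ and $\varphi=x\circ\kappa$,
$$Q_k(x)=2\,\big\|\varphi-\mathbb E[\varphi\mid\text{first }k\text{ bits}]\big\|_2^2 .$$
This tends to $0$ by martingale convergence. Since $0\le Q_k\le1$, dominated convergence gives a contradiction.

*Step 2: construction of $\gamma$.* We use the classical construction of a measurable modification [3]. Let $(v_j)$ be $d$-dense in $W$, and let $j_k(w)$ be the least $j$ with $d(w,v_j)\le2^{-k}$. Each $j_k$ is Borel, and for each $w$ we have $\xi_{v_{j_k(w)}}\to\xi_w$ almost surely.

Choose Borel functions $\eta_j:[0,1]\to[0,1]$ whose joint law under Lebesgue measure is that of $(\xi_{v_j})_j$. Put
$$\gamma_0(r)(w)=\limsup_k\eta_{j_k(w)}(r).$$
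This function is jointly Borel. For any countable set of points $w$, the variables $\gamma_0(\cdot)(w)$ have the same joint law as the $\xi_w$. In particular, for each $t$, we have $\sum_y\gamma_0(r)(t,y)=1$ for almost every $r$. On the Borel set of pairs $(r,t)$ where this fails, replace $\gamma_0(r)(t,\cdot)$ by a fixed distribution on $Y$.

We obtain a path $\gamma$ in $T$ with $\int_0^1\prod_j\gamma(r)(w_j)\,dr=u_n(w)$ for all $w\in W^n$. By Fubini's theorem, $\int_0^1\gamma(r)^!\,dr$ and $u$ agree on every $f_\lambda$, hence on every observable. They are equal by (C1). ∎

For instance, consider a resource that draws an independent fair bit for each real argument and remembers it. No total element has the moments of this resource, since its pseudometric $d$ is not separable.

The isomorphism of Theorem 9 does not extend to this type.

**Proposition 17.** *For $X=\mathbb R$ and $Y=\{0,1\}$, there is a probability measure on $(T,\Sigma_T)$ for which no $u\in{!A}$ satisfies (2).*

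*Proof.* Let $N\subseteq\mathbb R$ be analytic but not Borel. Put $z(t,1)=1_N(t)$ and $z(t,0)=1-1_N(t)$. Since $N$ is universally measurable, each $f_\lambda(z)$ is defined.

Given countably many measures $\lambda$, choose a finite measure on $\mathbb R$ that dominates all their real marginals, and a Borel set that equals $N$ almost everywhere for it. This Borel set defines an $x\in T$ with $f_\lambda(x)=f_\lambda(z)$ for all the given $\lambda$.

By Lemma 15, every $E\in\Sigma_T$ has the form $\{x:(f_{\lambda_k}(x))_k\in B\}$ with $B$ Borel. Set $\mu(E)=1$ if $(f_{\lambda_k}(z))_k\in B$, and $\mu(E)=0$ otherwise. On any countable family of such descriptions, $\mu$ agrees with the Dirac measure at some point of $T$. So $\mu$ is well defined and is a probability measure.

Now $\int x(t,1)\,\mu(dx)=1_N(t)$ is not a Borel function of $t$, whereas $u_1$ is Borel for every $u\in{!A}$. ∎

## 6 Future Work

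Theorem 3 characterises totality at every type. However, for types such as $\mathbb R\multimap\mathbb R$, where continuous data occur on both sides of an arrow, we do not know whether every observable is a countable sum of visible ones. A positive answer would make Corollary 6 available there. It would also be useful to identify the cones in which, as in Theorem 16, every total element is a mixture along a path.

## References

1. J. Barrett, M. Leifer. The de Finetti theorem for test spaces. arXiv:0712.2265.
2. C. Berg, J. P. R. Christensen, P. Ressel. *Harmonic Analysis on Semigroups*. Springer, 1984.
3. D. L. Cohn. Measurable choice of limit points and the existence of separable and measurable processes. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 22, 1972.
4. R. Crubillé. Interpreting De Finetti's theorem in the category of integrable cones. LICS 2026. Long version: arXiv:2605.15402.
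5. V. Danos, T. Ehrhard. Probabilistic coherence spaces as a model of higher-order probabilistic computation. *Information and Computation* 209, 2011.
6. T. Ehrhard, C. Faggian, M. Pagani. Variable elimination as rewriting in a linear lambda calculus, Appendix A. 2025. See also T. Ehrhard's MPRI lecture notes.
7. T. Ehrhard, G. Geoffroy. Integration in cones. *Logical Methods in Computer Science* 21(1), 2025.
8. T. Fritz, T. Gonda, P. Perrone. De Finetti's theorem in categorical probability. arXiv:2105.02639.
9. G. Geoffroy, C. Tasson, A. Walch. Characterization of free exponential by finitary approximants. arXiv:2612.05559.
10. C. Heunen, O. Kammar, S. Staton, H. Yang. A convenient category for higher-order probability theory. LICS 2017.
11. T. H. Hildebrandt, I. J. Schoenberg. On linear functional operations and the moment problem for a finite interval in one or several dimensions. *Annals of Mathematics* 34, 1933.
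12. B. Jacobs, S. Staton. De Finetti's construction as a categorical limit. arXiv:2003.01964.
13. R. Paes Leme, J. Schneider. Multiparameter Bernoulli factories. arXiv:2202.07216.
14. A. Ram, A. Ramdas. Power-one sequential tests for $\mathcal P$ against $\mathcal P^c$. arXiv:2604.03218.
15. H. Robbins. Statistical methods related to the law of the iterated logarithm. *Annals of Mathematical Statistics* 41, 1970.
16. L. Ding. Characterization of $\ell_p$-like and $c_0$-like equivalence relations. arXiv:1006.4405.

## A Proof of Proposition 13

Since $U$ and $U^{\circ\circ}$ have the same cototal functionals, they have the same frames. Let $(\alpha_i,\beta_i)$ and $(\alpha_j',\beta_j')$ be frames for $A$ and $A'$. Write
$$\|\alpha_i(\cdot)\|+g_i=c_iy_i \tag{4}$$
with $g_i$ a functional and $y_i$ cototal, and similarly for $A'$.

*Base cases.* For $\mathrm{FMeas}(X)$, the identity is a frame, because total mass is cototal. For a full PCST, use the coordinates and the basis vectors $e_a$. A positive cototal vector shows that the coordinates are visible.

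*Product.* Compose the two frames with the projections and injections of $A\,\&\,A'$. A cototal functional composed with a projection is cototal.

*Tensor.* Use the maps $\alpha_i\otimes\alpha_j'$ and $\beta_i\otimes\beta_j'$, through $\mathrm{FMeas}(W_i\times W_j')$. The sum of their composites over a finite rectangle of indices is a tensor product of two maps of norm at most $1$. So the full sum exists. It is the identity on pure tensors, hence everywhere. Tensoring the equations (4) gives visibility, since $y_i\otimes y_j'$ is cototal.

*Functions of a discrete argument.* For $a\in|D|$, put
$$\alpha_{a,i}(f)=\alpha_i(f(e_a)),\qquad \beta_{a,i}(\rho)=\big(z\mapsto z_a\,\beta_i(\rho)\big).$$
The sum of the $\beta_{a,i}\alpha_{a,i}(f)$ sends $z$ to $\sum_az_af(e_a)=f(z)$. Now let $z$ be a total element of $D$ with positive coordinates. Then $z_a\|\alpha_{a,i}(f)\|\le c_i\,y_i(f(z))$, and $f\mapsto y_i(f(z))$ is cototal. This gives visibility.

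*Exponential.* Promotion is analytic, so $x^!=\sum_n\partial_n(x,\dots,x)$ for some $n$-linear maps $\partial_n$ into $!A$. For a finite sequence $\vec\imath=(i_1,\dots,i_n)$, possibly empty, put $W_{\vec\imath}=W_{i_1}\times\dots\times W_{i_n}$. The universal property of $!A$ and (C3) give linear maps such that
$$\alpha_{\vec\imath}\,(x^!)=\alpha_{i_1}x\times\dots\times\alpha_{i_n}x,$$
$$\beta_{\vec\imath}\,(\rho_1\times\dots\times\rho_n)=\partial_n(\beta_{i_1}\rho_1,\dots,\beta_{i_n}\rho_n).$$
By multilinearity and $\omega$-continuity, $\sum_{\vec\imath}\beta_{\vec\imath}\,\alpha_{\vec\imath}\,(x^!)=x^!$. The norm of a linear map on $!A$ is computed on promotions, so the finite partial sums have norm at most $1$. The sum therefore exists, and it is the identity because it is so on promotions. Moreover $\|\alpha_{\vec\imath}\,(x^!)\|=\prod_k\|\alpha_{i_k}x\|$ is a product of observables that are visible by (4).

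*The $\sigma$-algebra.* By the last construction, every observable is a countable sum of functions
$$x\mapsto\int\varphi\;d(\alpha_{i_1}x\times\dots\times\alpha_{i_n}x)$$
with $\varphi$ bounded and Borel. These functions are measurable for the $\sigma$-algebra generated by the functionals $x\mapsto\alpha_i(x)(E)$. Conversely, every functional on $A$ is an observable, and all observables are $\Sigma_T$-measurable by the proof of Theorem 9. ∎
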